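\documentclass[12pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\iota}
\newcommand{\one}{\mathbf{1}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\y}{\hat{y}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{A Sharp Sampling Theorem for Blind Phaseless\\ Short-Time Fourier Transform Recovery\\ in Any Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In blind ptychography, a signal and an unknown window must both be recovered from samples of the magnitude of their short-time Fourier transform. We find the sampling rate at which this becomes possible, in every dimension $d$. Let the window have side $W$ and move in steps of $L$, with $W^d>2L^d$, and let every section be sampled on the same grid of $M^d$ frequencies. We prove that, on all sufficiently large scans, a generic pair is determined up to explicit ambiguities if and only if $M^d>2L^d$. The critical rate is thus two intensities per pixel, whatever the size of the window. The individual diffraction patterns may be severely undersampled, and nothing is assumed about the phase of the window or about the signal outside the scanned region. Previous results in two dimensions required oversampled patterns and prior knowledge of the phase of the window.

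We also show that a number of additional intensities, independent of the size of the scan, reduces the ambiguities to constant factors and a linear phase when $L\geq2$.

As a side result, we study holography with an unknown reference wave. Above the same critical rate, the way the intensities respond to changes in the signal determines a generic reference, up to a phase and a twin image.
\end{abstract}

\section{Introduction}

Detectors of light, X-rays and electrons record only intensities. Imaging by diffraction therefore leads to phase retrieval, in which a signal has to be reconstructed although the phases of its Fourier transform are lost. \emph{Ptychography} offsets this loss by redundancy. A beam (the window) is moved across a specimen (the signal), and a diffraction pattern is recorded at each of many overlapping positions. The beam is rarely known accurately, so reconstruction algorithms estimate it together with the specimen~\cite{thibault,maiden}. The data are then samples of the blind phaseless short-time Fourier transform (STFT).

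A basic question is how finely these data must be sampled. For a single diffraction pattern, the necessary rate is dictated by the size of the beam. Edo et al.~\cite{edo} demonstrated experimentally that ptychography escapes this rule: its sampling requirement does not depend on the size of the beam, and a fine scan can compensate for a coarse detector~\cite{batey}. The uniqueness theorems for the blind problem~\cite{bee,bce,fc} do not give such a sampling law. Each of them starts from sections whose entire diffraction pattern is known, either because it is oversampled or because most of the window lies where the signal is known to vanish.

The main result of this paper, Theorem~\ref{thm:main}, establishes the sampling law and its sharp constant. On a large raster scan in any dimension, more than two intensities per pixel determine a generic signal and window, up to the ambiguities of Propositions~\ref{prop:G} and~\ref{prop:rho}. By Proposition~\ref{prop:lower}, two intensities per pixel never do. Corollary~\ref{cor:cure} removes the periodic ambiguities of the raster scan at a negligible cost. The model is set up in Section~\ref{sec:model}, the results are stated and compared with earlier work in Section~\ref{sec:results}, and the proofs are in Section~\ref{sec:proofs}. Appendix~\ref{app:semi} lists the facts on semialgebraic sets that we use.

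The difficulty is that no part of the data can be solved on its own to start a recursion. We replace the starting step by a counting argument. A competing solution has only boundedly many free parameters in its window, and only a surface's worth on the boundary of the scan. Consequently, in most sections the new entries of the true signal can be varied while all earlier entries of \emph{both} solutions stay fixed. Such a section is a hologram with an unknown reference wave. In Section~\ref{sec:reference} we show, as a side result, that its intensities reveal the missing phases.

\section{Problem formulation}\label{sec:model}

We write $[a,b)$ for an interval of integers, $\I=\sqrt{-1}$, $\one=(1,\ldots,1)$, and $e_1,\ldots,e_d$ for the standard basis of $\Z^d$. The unit circle is denoted by $S^1$. Products, conjugates and absolute values of vectors are taken entrywise.

Fix integers $0<L<W$ and $K\geq1$. The window $w$ is a complex function on $P=[0,W)^d$, and it visits the positions $T=L\cdot[0,K)^d$. The \emph{section} at $t$ is the set $t+P$. The signal $x$ is a complex function on the scanned region
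\[
\Omega=T+P=[0,N)^d,\qquad N=(K-1)L+W .
\]
The detector is a grid $F=F_1\times\cdots\times F_d$, where each $F_i\subset\R/\Z$ consists of $M$ distinct frequencies, not necessarily equispaced. Translating $F$ amounts to modulating $w$, so we assume that $0\in F$. For $n\in\Z^d$, let $f_n\in\C^F$ be the vector $f_n[\xi]=e^{-2\pi\I\xi\cdot n}$. The STFT of the pair $p=(x,w)$ is
\begin{equation}\label{eq:stft}
\y_t=\sum_{n\in P}x[t+n]\,w[n]\,f_n\in\C^F .
\end{equation}
The goal is to determine $p$ in the real vector space $\X=\C^\Omega\times\C^P$ from
\begin{equation}\label{eq:data}
\mathcal I(p)=\big(|\y_t[\xi]|^2\big)_{t\in T,\ \xi\in F}.
\end{equation}
As $K$ grows, the number of measurements per pixel tends to $(M/L)^d$.

The full diffraction pattern of a section is a trigonometric polynomial with $(2W-1)^d$ real coefficients. When it is known and $d\geq2$, it generically determines the windowed signal up to trivial ambiguities~\cite{hayes}. We are mostly interested in $M\leq W$, including $M\ll W$. In that range a section has fewer measurements than real unknowns, even if the phases of $\y_t$ are counted when $M<W$.

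Unlike~\cite{bee}, the model does not extend the signal by zero, and unlike~\cite{bce,fc} it does not extend it periodically. Every entry that the window touches is unknown.

\section{Main results}\label{sec:results}

We first specify the meaning of genericity and describe the ambiguities.

\begin{defn}
A property holds for a \emph{generic} point of a real vector space if the points where it fails lie in the zero set of a nonzero real polynomial. In particular, it holds almost everywhere.
\end{defn}

When we say that a generic pair is determined by its measurements, the competing pairs range over all of $\X$.

\begin{proposition}\label{prop:G}
Let $G$ be the group of pairs $(\alpha,c)$, where $c\in S^1$ and $\alpha:\Z^d\to\C^\times$ satisfies
\begin{equation}\label{eq:quasi}
\alpha[n+Le_i]=\chi_i\,\alpha[n]\qquad\text{for some }\chi_1,\ldots,\chi_d\in S^1 .
\end{equation}
Then $\dim G=2L^d+d+1$, and the action $(x,w)\mapsto(c\alpha x,\,w/\alpha)$ preserves~\eqref{eq:data}.
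\end{proposition}
\begin{proof}
The function $\alpha$ is specified by $\chi$ and by its values on $[0,L)^d$. The action multiplies $\y_t$ by $c\chi^{t/L}:=c\prod_i\chi_i^{t_i/L}\in S^1$.
\end{proof}

These are the known ambiguities of a raster scan~\cite{thibault,bee,raster}. One family of geometries has another. We call the geometry \emph{resonant} if $L$ divides $W$ and $2L\xi\in\Z^d$ for all $\xi\in F$.

\begin{proposition}\label{prop:rho}
Let $r(Lj+b)=Lj+(L-1)\one-b$ for $j\in\Z^d$ and $b\in[0,L)^d$. In the resonant case, the involution $\rho(x,w)=(\bar x\circ r,\ \bar w\circ r)$ preserves~\eqref{eq:data}, and $\rho G\rho=G$.
\end{proposition}
\begin{proof}
The map $r$ preserves $P$ and $\Omega$ and commutes with translations by $L\Z^d$, which gives the last claim. Moreover, $r(n)\equiv(L-1)\one-n \pmod{2L}$. Hence $\rho$ replaces $\y_t$ by $f_{(L-1)\one}\,\overline{\y_t}$.
\end{proof}

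Related conjugation ambiguities for known windows appear in~\cite{cf,gl}. We call $p'$ \emph{equivalent} to $p$ if $p'\in Gp$ or, in the resonant case, if $p'\in Gp\cup G\rho p$. Counting parameters gives a lower bound on the sampling rate.

\begin{proposition}\label{prop:lower}
If $M^d\leq2L^d$, then for every $K$ a generic pair shares its measurements with infinitely many mutually inequivalent pairs.
\end{proposition}

The main result says that this is the only obstruction. Define
\begin{equation}\label{eq:sizes}
K_0=W,\qquad R_j=K_{j-1}+4W,\qquad K_j=5^jW^dR_j^{\,j}\qquad(1\leq j\leq d).
\end{equation}
For fixed $d$, the number $K_d$ is a polynomial in $W$. For $d=1$ it equals $25W^2$.

\begin{thm}\label{thm:main}
Suppose that $\min(M,W)^d>2L^d$ and $K\geq K_d$. Then, for every choice of the grid $F$, a generic pair $(x,w)$ is determined by~\eqref{eq:data} up to equivalence. Consequently, if $W^d>2L^d$ and $K\geq K_d$, generic uniqueness holds if and only if
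\[
M^d>2L^d .
\]
\end{thm}

The threshold for $M$ does not involve $W$, in agreement with the experiments of~\cite{edo}. The count behind Proposition~\ref{prop:lower} also rules out $M^d\le 2L^d$ when $w$ is known, so ignorance of the window does not raise the critical rate. Two special cases for images are worth noting. If $L=1$, a $2\times2$ grid of frequencies suffices for a window of any size. If each section is sampled by its own discrete Fourier transform ($M=W$), uniqueness on large scans holds exactly when the overlap $1-L/W$ exceeds $1-1/\sqrt2\approx29.3\%$.

For $L\geq 2$, the group $G$ contains periodic artifacts. A few measurements off the raster remove them.

\begin{corollary}\label{cor:cure}
In the setting of Theorem~\ref{thm:main}, let $L\geq2$. For each $i$, choose $2L^d+1$ positions $s\equiv e_i\pmod L$ with $s+P\subset\Omega$, such that the cubes $s+[-L,W+L)^d$ are disjoint. At each of them, record the single additional number $|\y_s[0]|$. Then a generic pair is determined up to
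\[
x[n]\mapsto c_1e^{\I\phi\cdot n}x[n],\qquad w[n]\mapsto c_2e^{-\I\phi\cdot n}w[n],\qquad |c_1c_2|=1,\quad\phi\in\R^d .
\]
\end{corollary}

These remaining ambiguities are present for every scan.

For $d=1$, Bendory, Edidin and Eldar~\cite{bee} proved generic uniqueness from at most $10L-3$ frequencies per section. In a periodic model, Bendory, Cheng and Edidin~\cite{bce} lowered the total to fewer than $4N+2W$ measurements, using $2W-1$ frequencies in each of three initial sections. For long signals and $W>2L$, Theorem~\ref{thm:main} shows that any $2L+1$ fixed frequencies suffice, and that $2L$ do not.

For $d=2$, the closest work is that of Fannjiang and Chen~\cite{fc}; see also~\cite{raster}. They treat a fixed signal, a window with random phases, and a class of irregular scans. They sample each section at $(2W-1)^2$ frequencies, which is about $16$ intensities per pixel at $50\%$ overlap and more at larger overlaps. They also require the competing window to satisfy a \emph{mask phase constraint}, which places its phase within an acute angle of the true phase at every pixel. Theorem~\ref{thm:main} and Corollary~\ref{cor:cure} need no such constraint, and they hold at a rate that tends to two as $L$ grows.

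The theorem concerns exact point samples and provides neither an algorithm nor a noise bound. The bound $K_d$ is far larger than a parameter count suggests, and we have not tried to optimize it. General irregular scans and the range $W^d\leq2L^d<M^d$ are not covered.

\section{Phase retrieval with an unknown reference}\label{sec:reference}

Suppose that only the entries in one corner of a section are allowed to vary. The rest of the section then acts as a reference wave, as in holography. The recursion of~\cite{bee} uses this situation with a known reference. Here we need the case in which the reference is unknown.

For a box $D\subset\Z^d$, let $V_D=\operatorname{span}\{f_n:n\in D\}$, with $V_\emptyset=0$. The matrix with these columns is a tensor product of Vandermonde matrices, up to nonzero row factors. Hence, if $D$ has sides $\ell_1,\ldots,\ell_d$,
\begin{equation}\label{eq:vdm}
\dim V_D=\prod_i\min(\ell_i,M).
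\end{equation}
In particular, the $f_n$ with $n\in D$ are independent if all sides are at most $M$.

Let $C$ be a cube of side $L$, and let $\kappa$ be the sum of its lowest and highest vertices. The \emph{twin} of $y\in\C^F$ is $J_Cy=f_\kappa\,\bar y$. The map $J_C$ is an antilinear involution that preserves absolute values. Since $J_Cf_n=f_{\kappa-n}$, it also preserves $V_C$.

\begin{proposition}\label{prop:ref}
Suppose that $M^d>2L^d$. There is a semialgebraic set $\Sigma_C\subset\C^F$ with empty interior, invariant under multiplication by $S^1$, such that every $y\notin\Sigma_C$ has the following properties.
\begin{enumerate}
\item[(a)] If $h\in V_C$ and $\re(\bar yh)=0$, then $h=0$.
\item[(b)] If $h\in V_C$ and $|y+h|=|y|$, then $h=0$.
\item[(c)] Let $y'\in\C^F$, and let $g$ be a smooth map from a neighborhood of $0$ in $V_C$ to $V_C$, with $g(0)=0$ and
\[
|y'+g(h)|=|y+h|\qquad\text{for all small }h\in V_C .
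\]
Then $y'=\theta y$ or $y'=\theta J_Cy$ for some $\theta\in S^1$.
\end{enumerate}
\end{proposition}

Parts (a) and (b) are dimension counts in the manner of~\cite{bcedidin}. Part (c) is the essential one. For $L=1$, it says that the distances from a moving point to three or more generic anchors in the plane determine the anchors up to congruence. That observation underlies Tanigawa's vertex removal argument in rigidity theory~\cite{tanigawa}. Our proof for general $L$, given in Appendix~\ref{app:ref}, adapts the equilibrium stresses of Connelly~\cite{connelly}.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Proposition~\ref{prop:lower}}

Since $N\geq KL+1$ and $W\geq L+1$,
\[
\dim\X-\dim G=2N^d+2W^d-2L^d-d-1>2(KL)^d\geq K^dM^d .
\]
By (S2) of Appendix~\ref{app:semi}, the union of the fibers of $\mathcal I$ of dimension at most $\dim G$ has dimension at most $K^dM^d+\dim G<\dim\X$. Every other fiber is too large to be a finite union of orbits.

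\subsection{Faces and regular pairs}\label{sec:regular}

We now prepare the proof of Theorem~\ref{thm:main}. If $M>W$, the geometry is not resonant, because resonance forces $M\leq2L\leq W$. We may then pass to a subgrid of side $W$ that contains $0$ and is still not resonant. So we assume from now on that
\[
L<M\leq W,\qquad M^d>2L^d .
\]
For a signal $u$, write $A_tu=\sum_{n\in P}u[t+n]w[n]f_n$, so that $\y_t=A_tx$. The same objects for a second pair $p'=(x',w')$ are denoted by $A'_t$ and $\y'_t$.

A \emph{corner} of $P$ is a product $C=C_1\times\cdots\times C_d$ in which each $C_i$ is $[0,L)$ or $[W-L,W)$. A \emph{face} consists of a box $S=S_1\times\cdots\times S_d$ of consecutive positions in $T$, a corner $C$, and a set of \emph{free} directions. We require that $C_i=[W-L,W)$ if $i$ is free, and that $S_i$ is a single point otherwise. We use the following terms.
\begin{itemize}
\item The \emph{dimension} of the face is the number of free directions. Its \emph{width} is the least $|S_i|$ over the free directions, or $\infty$ if there are none.
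\item A \emph{subface} is obtained by shrinking $S_i$ in the free directions.
\item The \emph{region} of the face is $X=X_1\times\cdots\times X_d$, where $X_i=S_i+[0,W)$ if $i$ is free and $X_i=S_i+C_i$ otherwise.
\item The \emph{cell} of $t\in S$ is $t+C$. The cells are disjoint subsets of $X$.
\end{itemize}
Every box of positions, such as $T$ itself, is a face of dimension $d$ with $X=S+P$. For $s,t\in S$,
\begin{equation}\label{eq:causal}
\text{the section at $t$ meets the cell of $s$ only if $s\leq t$ coordinatewise.}
\end{equation}

Call a pair $p$ \emph{regular} if it satisfies the following conditions. In the resonant case we require them of $\rho p$ as well.
\begin{enumerate}
\item[(R1)] The window has no zero entries.
\item[(R2)] For every face of width at least $W-L$, the map $u\mapsto(A_tu)_{t\in S}$ is injective on signals supported in $X$.
\item[(R3)] For every $t\in T$, every corner $C$ and every (possibly empty) box $D\subset P$:
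\begin{itemize}
\item $\y_t\notin\Sigma_C$;
\item $\y_t\notin V_D$ if $V_D\neq\C^F$;
\item $\theta J_C\y_t-\y_t\notin V_D$ for all $\theta\in S^1$, if $V_D$ has complex codimension at least two.
\end{itemize}
\end{enumerate}
The regular pairs form a semialgebraic set. This set is invariant under equivalence, because $G$ multiplies $\y_t$ by a phase and changes the map in (R2) by invertible diagonal matrices.

\begin{lem}\label{lem:regular}
A generic pair is regular.
\end{lem}
\begin{proof}
For (R2), it suffices to treat faces with exactly $W-L$ positions in each free direction, since larger faces are covered by these. It also suffices to find one window for which the map is injective. For $w=w_1\otimes\cdots\otimes w_d$, the map is a tensor product of one-dimensional maps. In a direction that is not free, the factor is injective by~\eqref{eq:vdm} whenever $w_i$ has no zeros.

In a free direction we use a leading monomial argument, as in~\cite{lpw,malikiosis}. Take the positions $kL$ with $0\leq k<W-L$, which cover $(W-L)(L+1)$ points. Keep $L+1$ frequencies, so that the matrix is square, and put $w_i[n]=\tau^{n^2}$. The Laplace expansion of the determinant along the blocks of rows has a term for each ordered partition of the points into sets $I_k\subset kL+[0,W)$ of size $L+1$. The exponent of $\tau$ in this term is
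\[
\sum_k\sum_{z\in I_k}(z-kL)^2=\text{const}-2L\sum_kk\sum_{z\in I_k}z .
\]
By the rearrangement inequality, it is minimized only by $I_k=k(L+1)+[0,L+1)$. This partition is allowed, since $I_k-kL=k+[0,L+1)\subset[0,W)$. Its coefficient is a product of nonzero Vandermonde determinants. Hence the determinant is nonzero for some $\tau\neq0$.

For (R3), the map $x\mapsto\y_t$ is onto $\C^F$ under (R1), because $M\leq W$. So we only need the three conditions to hold for a generic $y\in\C^F$. This is clear for the first two. For the third, fix $\theta$. The image of $y\mapsto\theta J_Cy-y$ is the $(-1)$-eigenspace of an antilinear involution, so it spans $\C^F$ over $\C$. Its projection to $\C^F/V_D$ therefore has real dimension at least two. Thus the condition fails in real codimension at least two for each $\theta$, and in codimension at least one as $\theta$ varies.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

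We deduce the theorem from the following statement, which is proved in Section~\ref{sec:local}.

\begin{proposition}\label{prop:local}
Let $U\subset\X$ be a nonempty open set of regular pairs. Let $p\mapsto p'$ be a smooth map from $U$ to the regular pairs, with $\mathcal I(p')=\mathcal I(p)$. Then $p'$ is equivalent to $p$ for some $p\in U$.
\end{proposition}

Let $\mathcal B$ be the set of regular pairs that share their measurements with an inequivalent regular pair. It is semialgebraic. If it had an interior point, (S3) would give a map contradicting Proposition~\ref{prop:local}. Hence $\dim\mathcal B<\dim\X$.

It remains to exclude competitors in the set $\mathcal N$ of pairs that are not regular. We claim that
\begin{equation}\label{eq:nonreg}
\dim\mathcal I(\mathcal N)<\dim\X-\dim G .
\end{equation}
Split $\mathcal N$ into three $G$-invariant parts.
\begin{itemize}
\item The pairs with $w=0$ are all mapped to one point.
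\item Suppose that $x$ has a zero in every cube of side $L+1$ in $\Omega$. Then it has at least $\lfloor K/2\rfloor^d$ zeros. Such pairs have codimension at least $2\lfloor K/2\rfloor^d>\dim G$.
\item On the remaining part, $G$ acts freely. Indeed, if $(\alpha,c)$ fixes the pair, then $c\alpha=1$ on a cube of side $L+1$, hence everywhere by~\eqref{eq:quasi}. Then $w\neq0$ forces $c=1$. So all fibers of $\mathcal I$ on this part have dimension at least $\dim G$, and its image has dimension at most $\dim\mathcal N-\dim G$.
\end{itemize}
Since $\dim\mathcal N<\dim\X$ by Lemma~\ref{lem:regular}, this proves~\eqref{eq:nonreg}.

On the complement of $\mathcal N\cup\mathcal B$, each fiber of $\mathcal I$ lies in one equivalence class, and so has dimension at most $\dim G$. By~\eqref{eq:nonreg} and (S2), the pairs in this complement with $\mathcal I(p)\in\mathcal I(\mathcal N)$ form a set of dimension less than $\dim\X$. Every other pair in the complement is determined up to equivalence. Together with Proposition~\ref{prop:lower}, this proves the theorem.

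\subsection{Proof of Proposition~\ref{prop:local}}\label{sec:local}

We regard $x,w,x',w'$ as smooth functions on $U$, and write $dx,dw,dx',dw'$ for their differentials. We may shrink $U$, and we may replace $p'$ by an equivalent pair that depends smoothly on $p$. Call a face \emph{ready} if $x'=x$ on $(S+P)\setminus X$ throughout $U$. Subfaces of ready faces are ready, and every face of dimension $d$ is ready.

\textbf{Step 1: Recovering the phases on one block.}
The count in the next lemma is a version, for ranks, of the chain rule for entropy. A similar pigeonhole count is used in parameter identification~\cite{sontag}.

\begin{lem}\label{lem:block}
Consider a ready face of dimension $j\geq1$ and width at least $K_j$, with corner $C$. After shrinking $U$, it has a subface $S^\circ$, with $R_j$ positions in each free direction, that has the following properties. Here $Y=S^\circ+C$.
\begin{enumerate}
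\item[(i)] For each $t\in S^\circ$ there is a smooth function $\theta_t:U\to S^1$ such that either $\y'_t=\theta_t\y_t$ throughout $U$, or $\y'_t=\theta_tJ_C\y_t$ throughout $U$. We call $t$ \emph{direct} in the first case and \emph{twin} in the second.
\item[(ii)] For every $p\in U$ and $v\in\C^Y$, there is a tangent vector at $p$ on which $dw=dw'=0$, $dx=v$ on $Y$, and $dx=dx'=0$ on $(S^\circ+P)\setminus Y$.
\end{enumerate}
\end{lem}
\begin{proof}
Pass to a subface with exactly $K_j$ positions in each free direction, and cut it into blocks of side $R_j$. Enumerate its positions as $t_1,\ldots,t_m$, where $m=K_j^{\,j}$, taking the blocks in lexicographic order and the positions of each block in lexicographic order. If $t_k\leq t_\ell$ coordinatewise, then $k\leq\ell$.

Let $B$ be the part of $X$ outside all the cells. Then
\[
|B|=L^{d-j}\big[(K_jL+W-L)^j-(K_jL)^j\big]\leq j2^{j-1}W^dK_j^{\,j-1}.
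\]
By~\eqref{eq:sizes}, and since $2+j2^j<5^j$,
\begin{equation}\label{eq:count}
2W^d+2|B|<5^jW^dK_j^{\,j-1}=(K_j/R_j)^j,
\end{equation}
which is the number of blocks.

For $0\leq\ell\leq m$, let $\pi_\ell$ be the map on $U$ that records
\begin{itemize}
\item the windows $w$ and $w'$;
\item the entries of $x$ outside the cells of $t_{\ell+1},\ldots,t_m$;
\item the entries of $x'$ on $B$ and on the cells of $t_1,\ldots,t_\ell$.
\end{itemize}
Shrink $U$ to a ball on which every $\pi_\ell$ has constant rank, and let $E_\ell=\ker d\pi_\ell$. Then $E_0\supset E_1\supset\cdots\supset E_m=0$. The space $E_0$ consists of the variations of $x$ on the cells that satisfy $dw'=0$ and $dx'|_B=0$. Therefore
\begin{equation}\label{eq:E0}
\dim E_0\geq2L^dm-2W^d-2|B| .
\end{equation}

Let $t=t_\ell$. By~\eqref{eq:causal}, a point of the section at $t$ that is not in the cell of $t$ lies in an earlier cell, in $B$, or outside $X$. Since the face is ready, both $x$ and $x'$ are constant at such points along a level set of $\pi_{\ell-1}$. Along this level set, $\y_t$ and $\y'_t$ thus move in translates of $V_C$. Differentiating $|\y_t|^2=|\y'_t|^2$ gives
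\[
\re\big(\overline{\y_t}\,d\y_t\big)=\re\big(\overline{\y'_t}\,d\y'_t\big).
\]
If a vector of $E_{\ell-1}$ has $dx=0$ on the cell of $t$, then the left side vanishes. Proposition~\ref{prop:ref}(a), applied to $\y'_t$, gives $d\y'_t=0$. By (R1) and~\eqref{eq:vdm}, $dx'=0$ on the cell. Hence $E_\ell$ is exactly the kernel of
\begin{equation}\label{eq:cellmap}
dx|_{t_\ell+C}:\ E_{\ell-1}\longrightarrow\C^{t_\ell+C}.
\end{equation}
The ranks of these $m$ maps are constant on $U$, are at most $2L^d$, and add up to $\dim E_0$. By~\eqref{eq:E0}, at most $2W^d+2|B|$ of the maps fail to be onto. By~\eqref{eq:count}, there is a block $S^\circ=\{t_{k+1},\ldots,t_{k'}\}$ on which all of them are onto.

The map $dx|_Y:E_k\to\C^Y$ has kernel $E_{k'}$, and hence rank $2|Y|$. Together with~\eqref{eq:causal}, this proves (ii).

For (i), fix $p\in U$ and $t=t_\ell\in S^\circ$. Since~\eqref{eq:cellmap} is onto, $\y_t$ is a submersion from the level set of $\pi_{\ell-1}$ through $p$ to $\y_t(p)+V_C$. Composing a local section through $p$ with $\y'_t$ produces a map $g$ as in Proposition~\ref{prop:ref}(c). So one of the two alternatives holds at each point of $U$. They are closed conditions, and they exclude each other by (R3) with $D=\emptyset$. Hence the same one holds throughout $U$, and $\theta_t$ is smooth because $\y_t\neq0$.
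\end{proof}

\textbf{Step 2: Linearization.}
Apply Lemma~\ref{lem:block} to the face $T$. Here $C=[W-L,W)^d$, and we write $J=J_C$. Fix $p\in U$. For $v\in\C^Y$, take a tangent vector as in (ii), and set $u=dx'|_Y$ and $\gamma_t=d\theta_t/\theta_t\in\I\R$. Extend $u$ and $v$ by zero. Differentiating (i) gives, for $t\in S^\circ$,
\begin{equation}\label{eq:lin}
A'_tu-\gamma_t\y'_t=
\begin{cases}
\theta_tA_tv&\text{if $t$ is direct},\\
\theta_tJA_tv&\text{if $t$ is twin}.
\end{cases}
\end{equation}
We use the following consequence of (R1), (R3) and~\eqref{eq:vdm}.
\begin{enumerate}
\item[($*$)] Let $D\subset P$ be a box with sides at most $M$ and $|D|<M^d$. Suppose that the restriction of a signal $u$ to the section at $t$ is supported in $t+D$, and that $A'_tu=\gamma\y'_t$ with $\gamma\in\C$. Then $\gamma=0$, and $u$ vanishes on that section.
\end{enumerate}
By~\eqref{eq:causal} and ($*$) with $D=C$, the homogeneous form of~\eqref{eq:lin} has only the zero solution, as one sees by going through $S^\circ$ in order. So $(u,\gamma)$ is a well-defined real-linear function of $v$.

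Split this function into its complex-linear part $(u^+,\gamma^+)$ and its antilinear part $(u^-,\gamma^-)$, where $u^\pm(v)=\frac12\big(u(v)\mp\I u(\I v)\big)$. Give direct positions the sign $+$ and twin positions the sign $-$. At a position of sign $\epsilon$, the part $(u^\epsilon,\gamma^\epsilon)$ satisfies~\eqref{eq:lin}, and $(u^{-\epsilon},\gamma^{-\epsilon})$ satisfies its homogeneous form.

We claim that all positions in $S^\circ$ have the same sign. Otherwise some $t$ has sign $\epsilon$ while $s=t+Le_i$ has sign $-\epsilon$. Let $v$ be supported on the cell of $t$. By~\eqref{eq:causal}, ($*$) and induction, $u^+$ and $u^-$ are supported on the cells of positions $\geq t$. In the equation at $t$, both $A'_tu^\epsilon$ and the right side lie in $V_C$, while $\y'_t\notin V_C$. Hence $\gamma^\epsilon_t=0$, and $v\mapsto u^\epsilon|_{t+C}$ is a bijection.

Choose $v$ so that $u^\epsilon|_{t+C}$ is the point mass $\delta_z$, where $z$ is adjacent to the cell of $s$. In the section at $s$, the support of $u^\epsilon$ lies in $\{z\}\cup(s+C)$. This set is contained in a box in that section with sides $L+1,L,\ldots,L$, which has at most $2L^d<M^d$ points. The equation for $u^\epsilon$ at $s$ is homogeneous, so ($*$) gives $u^\epsilon[z]=0$. This contradiction proves the claim.

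Let $\epsilon$ be the common sign. Then $(u^{-\epsilon},\gamma^{-\epsilon})$ solves the homogeneous system and vanishes. So $\gamma_t$ is complex-linear or antilinear in $v$. It takes only imaginary values, and therefore
\begin{equation}\label{eq:gamma}
\gamma_t=0\qquad(t\in S^\circ).
\end{equation}

\textbf{Step 3: Localization, and removal of the twin.}
Let the \emph{core} $S^c$ be obtained by deleting $2W$ layers of positions from every side of $S^\circ$. It has width $K_{d-1}\geq W$. Let $z\in S^c+P$, which is a subset of $Y$, and take $v=\delta_z$.

Let $a_i$ and $b_i$ be the least and the greatest multiples of $L$ in $(z_i-W,z_i]$. The positions $t\in S^\circ$ with $t_i<a_i$ form a box of width at least $W$, and their sections miss $z$. By~\eqref{eq:lin},~\eqref{eq:gamma} and (R2) for $p'$, the signal $u$ vanishes on all these sections. The same holds for $t_i>b_i$. Hence $u$ is supported in
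\[
Z=\prod_i\,[a_i+W-L,\ b_i+L).
\]

Suppose that all positions are twin. Take $t\in S^c$ and $z=t+(W-L)\one$. Then
\[
Z=t+\big[W-L,\ L\lfloor W/L\rfloor\big)^d\subset t+C .
\]
The equation at $t$ says that $A'_tu$ is a nonzero multiple of $Jf_{(W-L)\one}=f_{(W-1)\one}$. So $u$ is a nonzero multiple of $\delta_{z^*}$, where $z^*=t+(W-1)\one$. Since $z^*\in Z$, it follows that $L$ divides $W$. Then $W\geq2L$, and the section at $t+Le_i$ contains both $z$ and $z^*$. Its equation says that $f_{(W-1)\one-Le_i}$ is proportional to $f_{(W-1)\one+Le_i}$. As $0\in F$, we get $2L\xi_i\in\Z$ for all $\xi\in F$ and all $i$. Thus the geometry is resonant.

In the resonant case, $\kappa=(2W-L-1)\one\equiv(L-1)\one\pmod{2L}$, so $\rho$ replaces $\y'_t$ by $J\y'_t$. The reflection $r$ preserves $Y$ and $S^\circ+P$, so property (ii) remains true when $p'$ is replaced by $\rho p'$. After this replacement, all positions are direct. We may therefore assume in every case that all positions are direct.

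Return to an arbitrary $z\in S^c+P$, and let $z'\in Z$. Put $t_i=a_i$ if $z'_i<a_i+W$, and $t_i=b_i$ otherwise. The section at $t$ contains $z$ and $z'$, and it meets $Z$ in a box with sides at most $L$. The equation at $t$ reads $A'_tu=\theta_tw[z-t]f_{z-t}$. By~\eqref{eq:vdm}, it forces $u[z']=0$ unless $z'=z$. Hence $u=\lambda_z\delta_z$ for some $\lambda_z\in\C$. Substituting this in~\eqref{eq:lin} gives
\begin{equation}\label{eq:key}
\lambda_{t+n}\,w'[n]=\theta_t\,w[n]\qquad(t\in S^c,\ n\in P).
\end{equation}

\textbf{Step 4: Recovering the window.}
Let $\alpha=w/w'$ on $P$. If $t,t+Le_i\in S^c$ and $n,n+Le_i\in P$, then~\eqref{eq:key} yields
\[
\theta_t\,\alpha[n+Le_i]=\lambda_{t+n+Le_i}=\theta_{t+Le_i}\,\alpha[n].
\]
Such $n$ exist because $W>L$. So $\chi_i=\theta_{t+Le_i}/\theta_t\in S^1$ does not depend on $t$, and $\alpha$ extends to a function on $\Z^d$ satisfying~\eqref{eq:quasi}. Moreover, $\theta_t=c\chi^{t/L}$ on $S^c$ for some $c\in S^1$.

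The pair $(\alpha,c)\cdot p=(c\alpha x,w')$ has the same STFT as $p'$ at all positions of the core. By (R2), $x'=c\alpha x$ on $S^c+P$. This holds at every $p\in U$, and $(\alpha,c)$ depends smoothly on $p$. Replacing $p'$ by $(\alpha,c)^{-1}p'$, we obtain
\begin{equation}\label{eq:core}
w'=w,\qquad x'=x\ \text{ on }S^c+P,\qquad\text{throughout }U .
\end{equation}

\textbf{Step 5: Recovering the rest of the signal.}
Call a face \emph{solved} if, after shrinking $U$, we have $x'=x$ on $S+P$ throughout $U$. We prove two families of statements by induction.
\begin{enumerate}
\item[($a_j$)] For $0\leq j<d$, a ready face of dimension $j$ and width at least $K_j$ is solved.
\item[($b_j$)] For $1\leq j\leq d$, a ready face of dimension $j$ is solved if it has a solved subface of width at least $K_{j-1}$.
\end{enumerate}

For ($a_0$), the face is one position $t$, and $\y'_t-\y_t\in V_C$. Proposition~\ref{prop:ref}(b) gives $\y'_t=\y_t$, and (R2) gives $x'=x$ on the section.

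Next, ($a_{j-1}$) implies ($b_j$). Enlarge the solved subface by one layer of positions in a free direction $i$. Regard this layer as a face of dimension $j-1$ in which $i$ is not free. Take $C_i=[W-L,W)$ if the layer is added above, and $C_i=[0,L)$ if it is added below. A point of its sections that is outside its region lies either in the sections of the solved subface or outside the region of the original face. So the layer is ready. It has width at least $K_{j-1}$, and is therefore solved. Repeating this exhausts the face.

Finally, ($b_j$) implies ($a_j$) for $1\leq j<d$. Let $S^\circ$ be the subface given by Lemma~\ref{lem:block}. Choose a direction $i$ that is not free, and let $D=\{n\in P:n_i\in C_i\}$. Since the face is ready and $w'=w$, we have $\y'_t-\y_t\in V_D$ for $t\in S^\circ$. By~\eqref{eq:vdm}, $V_D$ has codimension $(M-L)M^{d-1}\geq2$. So (R3) shows that $t$ is not twin, and then that $\theta_t=1$. By (R2), $S^\circ$ is solved. Its width is $R_j\geq K_{j-1}$, and ($b_j$) applies.

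By~\eqref{eq:core}, the face $T$ has a solved subface of width $K_{d-1}$. Statement ($b_d$) now gives $p'=p$ on a nonempty open set. This proves Proposition~\ref{prop:local}.

\subsection{Proof of Corollary~\ref{cor:cure}}

By Theorem~\ref{thm:main}, a competitor of a generic pair $p$ is $(\alpha,c)\cdot p$ or, in the resonant case, $(\alpha,c)\cdot\rho p$. Write $\alpha[n]=e^{\I\phi\cdot n}\beta[n]$, where $\beta$ is $L$-periodic. Fix $i$, and put $b[n]=\beta[n+e_i]/\beta[n]$. The periodic function $b$ depends on at most $2L^d$ real parameters. Fix a window $w$ without zeros.

In the first case, the measurement at a position $s\equiv e_i\pmod L$ imposes
\[
\Big|\sum_{n\in P}b[n]\,w[n]\,x[s+n]\Big|^2=\Big|\sum_{n\in P}w[n]\,x[s+n]\Big|^2 .
\]
Unless $b$ is a constant in $S^1$, this is a nontrivial real polynomial equation in $x$. The $2L^d+1$ equations involve disjoint sets of entries, so for each such $b$ they cut out a set of codimension at least $2L^d+1$. By (S2), a generic pair satisfies them for no such $b$. Hence $b$ is a constant in $S^1$ for every $i$, and $\alpha$ is a constant times a linear phase.

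In the second case, the left side becomes $\big|\sum_nb[n]\,\bar w[r(n)]\,\bar x[r(s+n)]\big|^2$. Since $L\geq2$ and $s_i\equiv1\pmod L$, the sets $r(s+P)$ and $s+P$ differ. So the equation is nontrivial for every $b$. Both sets lie in $s+[-L,W+L)^d$, and the same count excludes this case.

\appendices

\section{Necessary background on semialgebraic sets}\label{app:semi}

A subset of $\R^a$ is \emph{semialgebraic} if it is a finite Boolean combination of sets defined by polynomial inequalities. A map is semialgebraic if its graph is. By the Tarski--Seidenberg theorem, a set defined from semialgebraic sets by means of quantifiers is semialgebraic. We use the following standard facts~\cite{bcr,vdd}.
\begin{enumerate}
\item[(S1)] A semialgebraic subset of $\R^a$ has dimension less than $a$ if and only if it has empty interior, and if and only if it lies in the zero set of a nonzero polynomial.
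\item[(S2)] Let $f$ be a semialgebraic map. The set $Y_k$ of points whose fiber has dimension $k\ge0$ is semialgebraic, and $\dim f^{-1}(Y_k)=\dim Y_k+k$ when $Y_k\neq\emptyset$. In particular, a semialgebraic family of sets of codimension at least $c$, indexed by a set of dimension $k$, has a union of codimension at least $c-k$.
\item[(S3)] If the projection to $\R^a$ of a semialgebraic set in $\R^a\times\R^b$ has an interior point, then the set contains the graph of a smooth map defined on a nonempty open subset of $\R^a$.
\end{enumerate}

\section{Proof of Proposition~\ref{prop:ref}}\label{app:ref}

Write $V=V_C$, $J=J_C$, $\nu=L^d$ and $q=M^d$, so that $q\geq2\nu+1$ and $M>L$. Let $\Phi$ be the $q\times\nu$ matrix with columns $f_n$, $n\in C$.

\textbf{Step 1: Supports.}
Let $S\subset F$, and suppose that the vectors of $V$ supported in $S$ form a space of complex dimension $k>0$. We claim that
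\begin{equation}\label{eq:support}
|S|\geq2k+1 .
\end{equation}
For every subgrid $F'\subset F$ of side $L$, the restriction $V\to\C^{F'}$ is injective by~\eqref{eq:vdm}. So $k\leq|S\cap F'|$. Averaging over all such $F'$ gives $k\leq(L/M)^d|S|<|S|/2$.

\textbf{Step 2: Parts (a) and (b).}
Fix $S$ and $k$ as above, and consider vectors $h\in V$ whose support is exactly $S$. For each such $h$, the equation $|y+h|=|y|$ imposes $|S|$ independent real affine conditions on $y$. These vectors form a set of dimension at most $2k<|S|$. Hence (b) holds for generic $y$.

Now fix $\xi_0\in F$. Requiring $\re(\bar yh)$ to vanish on $F\setminus\{\xi_0\}$ imposes at least $|S|-1\geq2k$ conditions on $y$. Up to real scaling, $h$ ranges over a set of dimension at most $2k-1$. So for generic $y$ the real-linear map
\[
\mathcal D_y:V\to\R^F,\qquad h\mapsto\re(\bar yh),
\]
stays injective when any one coordinate is deleted. In particular, (a) holds.

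Call $\omega\in\R^F$ a \emph{stress} of $y$ if it is orthogonal to the image of $\mathcal D_y$. Equivalently, $\Phi^*(\omega y)=0$. For $y$ as in the previous paragraph, the stresses form a space of dimension $q-2\nu$ on which no coordinate vanishes identically. So the stresses without zero entries are open and dense in that space.

\textbf{Step 3: Choosing a stress.}
For $\omega\in\R^F$, let $H=\Phi^*\operatorname{diag}(\omega)\Phi$. If $H$ is invertible, let
\[
\Gamma=\Phi H^{-1}\Phi^*,\qquad\mu_{\xi\eta}=\overline{y[\xi]}\;\Gamma[\xi,\eta]\;y[\eta].
\]
Call a stress of $y$ \emph{good} if $H$ is invertible and
\begin{equation}\label{eq:good}
\mu_{\xi\eta}\,\overline{\mu_{\xi\zeta}}\notin\R\qquad\text{for all distinct }\xi,\eta,\zeta\in F .
\end{equation}
Since $q\geq3$, this forces all entries of $y$, and all $\mu_{\xi\eta}$ with $\xi\neq\eta$, to be nonzero. We show that a generic $y$ has a good stress.

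The matrix $H$ is invertible for positive $\omega$, and hence for generic $\omega$. By the Cauchy--Binet formula,
\[
\Gamma[\xi,\eta]\det H=\sum_{Q\subset F,\ |Q|=\nu-1}\ \Big(\prod_{\zeta\in Q}\omega[\zeta]\Big)\det\Phi_{Q,\xi}\;\overline{\det\Phi_{Q,\eta}},
\]
where $\Phi_{Q,\xi}$ consists of the rows in $Q$ followed by the row $\xi$. We check that this polynomial is nonzero for $\xi\neq\eta$.

The $M$ rows on an axis-parallel line of $F$ span a space of dimension $L$, and any $L$ of them are independent. Since $M>L$, any two of them lie in a common minimal dependent set. In a matroid, this relation is transitive~\cite[Ch.~4]{oxley}. So any two rows $\xi\neq\eta$ lie in a minimal dependent set. Remove $\eta$ from that set and extend the rest to a basis $Q\cup\{\xi\}$ of the row space. Then $Q\cup\{\eta\}$ is also a basis, and the coefficient indexed by $Q$ is nonzero. Thus, for generic $\omega$, all off-diagonal entries of $\Gamma$ are nonzero.

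For $\omega$ without zero entries, the vectors $y$ having $\omega$ as a stress form the complex space $\omega^{-1}V^\perp$, of dimension $q-\nu$. Any two coordinates are linearly independent on this space, because by~\eqref{eq:support} no nonzero vector of $V$ is supported on two points. Now
\[
\mu_{\xi\eta}\,\overline{\mu_{\xi\zeta}}=|y[\xi]|^2\;\Gamma[\xi,\eta]\,\overline{\Gamma[\xi,\zeta]}\;y[\eta]\,\overline{y[\zeta]} .
\]
So, for generic $\omega$, condition~\eqref{eq:good} holds for generic $y$ in that space.

It follows that the pairs $(\omega,y)$ in which $\omega$ is a stress of $y$ that has no zero entries and is not good form a set of dimension less than
\[
q+2(q-\nu)=2q+(q-2\nu).
\]
If $y$ is as in Step 2 and has no good stress, then its fiber in this set has dimension $q-2\nu$. By (S2), such $y$ form a set of dimension less than $2q$.

Let $\Sigma_C$ consist of the vectors $y$ that fail (a) or (b), have no good stress, or are proportional to $Jy$. This set is semialgebraic and invariant under $S^1$, and it has empty interior.

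\textbf{Step 4: Part (c).}
Let $y\notin\Sigma_C$, and fix a good stress $\omega$. Expand $g(h)=g_1(h)+g_2(h)+o(\|h\|^2)$, where $g_1$ is real-linear and $g_2$ is quadratic, both with values in $V$. Comparing terms of degree $0$, $1$ and $2$ in $|y+h|^2=|y'+g(h)|^2$ gives
\[
|y|=|y'|,\qquad\mathcal D_y=\mathcal D_{y'}\circ g_1,\qquad|h|^2=|g_1(h)|^2+2\,\mathcal D_{y'}\big(g_2(h)\big).
\]
By (a), $g_1$ is invertible. So $\mathcal D_y$ and $\mathcal D_{y'}$ have the same image, and $\omega$ is orthogonal to it. Pairing the last identity with $\omega$ shows that $g_1$ is an isometry of the nondegenerate real quadratic form $h\mapsto\sum_\xi\omega[\xi]\,|h[\xi]|^2$ on $V$.

For $\lambda\in\R^F$, the dual quadratic form therefore takes the same value on the functionals $\lambda\cdot\mathcal D_y$ and $\lambda\cdot\mathcal D_{y'}$. In the coordinates $h=\Phi z$, the form is $z^*Hz$ and the first functional is $\re\big((\Phi^*(\lambda y))^*z\big)$. So the value of the dual form on it is $(\lambda y)^*\Gamma(\lambda y)$. We conclude that
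\[
(\lambda y)^*\,\Gamma\,(\lambda y)=(\lambda y')^*\,\Gamma\,(\lambda y')\qquad\text{for all }\lambda\in\R^F .
\]
Write $y'[\xi]=\theta_\xi\,y[\xi]$ with $\theta_\xi\in S^1$. Comparing the coefficients of $\lambda[\xi]\lambda[\eta]$ gives $\re\big(\bar\theta_\xi\theta_\eta\mu_{\xi\eta}\big)=\re\mu_{\xi\eta}$. Hence
\begin{equation}\label{eq:two}
\theta_\eta/\theta_\xi=1\qquad\text{or}\qquad\theta_\eta/\theta_\xi=\overline{\mu_{\xi\eta}}\,/\mu_{\xi\eta}\qquad(\xi\neq\eta).
\end{equation}

Suppose that $\theta$ is not constant. If $\theta_\eta=\theta_\zeta$ for some $\eta\neq\zeta$, choose $\xi$ with $\theta_\xi\neq\theta_\eta$. Then~\eqref{eq:two} gives $\overline{\mu_{\xi\eta}}/\mu_{\xi\eta}=\overline{\mu_{\xi\zeta}}/\mu_{\xi\zeta}$, contrary to~\eqref{eq:good}. So the $\theta_\xi$ are all distinct, and the second alternative in~\eqref{eq:two} holds for every pair. This determines $\theta$ up to a common factor.

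Thus, up to a phase, at most one vector that is not proportional to $y$ satisfies the hypothesis of (c). The vector $Jy$ satisfies it, with $g=J$, and is not proportional to $y$. Therefore $y'$ is a unimodular multiple of $y$ or of $Jy$.

\begin{thebibliography}{99}

\bibitem{bee} T. Bendory, D. Edidin, and Y. C. Eldar, ``Blind phaseless short-time Fourier transform recovery,'' \emph{IEEE Trans. Inf. Theory}, vol.~66, 2020; arXiv:1808.07414.

\bibitem{bce} T. Bendory, C.-Y. Cheng, and D. Edidin, ``Near-optimal bounds for signal recovery from blind phaseless periodic short-time Fourier transform,'' arXiv:2112.02836.

\bibitem{fc} A. Fannjiang and P. Chen, ``Blind ptychography: uniqueness and ambiguities,'' \emph{Inverse Problems}, vol.~36, 045005, 2020.

\bibitem{raster} A. Fannjiang, ``Raster grid pathology and the cure,'' arXiv:1810.00852.

\bibitem{thibault} P. Thibault, M. Dierolf, O. Bunk, A. Menzel, and F. Pfeiffer, ``Probe retrieval in ptychographic coherent diffractive imaging,'' \emph{Ultramicroscopy}, vol.~109, 2009.

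\bibitem{maiden} A. M. Maiden and J. M. Rodenburg, ``An improved ptychographical phase retrieval algorithm for diffractive imaging,'' \emph{Ultramicroscopy}, vol.~109, 2009.

\bibitem{edo} T. B. Edo et al., ``Sampling in x-ray ptychography,'' \emph{Phys. Rev. A}, vol.~87, 053850, 2013.

\bibitem{batey} D. J. Batey et al., ``Reciprocal-space up-sampling from real-space oversampling in x-ray ptychography,'' \emph{Phys. Rev. A}, vol.~89, 043812, 2014.

\bibitem{hayes} M. H. Hayes, ``The reconstruction of a multidimensional sequence from the phase or magnitude of its Fourier transform,'' \emph{IEEE Trans. Acoust. Speech Signal Process.}, vol.~30, 1982.

\bibitem{cf} P. Chen and A. Fannjiang, ``Coded aperture ptychography: uniqueness and reconstruction,'' arXiv:1709.01984.

\bibitem{gl} P. Grohs and L. Liehr, ``Non-uniqueness theory in sampled STFT phase retrieval,'' arXiv:2207.05628.

\bibitem{bcedidin} R. Balan, P. Casazza, and D. Edidin, ``On signal reconstruction without phase,'' \emph{Appl. Comput. Harmon. Anal.}, vol.~20, 2006.

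\bibitem{tanigawa} S. Tanigawa, ``Sufficient conditions for the global rigidity of graphs,'' \emph{J. Combin. Theory Ser. B}, vol.~113, 2015.

\bibitem{connelly} R. Connelly, ``Generic global rigidity,'' \emph{Discrete Comput. Geom.}, vol.~33, 2005.

\bibitem{lpw} J. Lawrence, G. E. Pfander, and D. Walnut, ``Linear independence of Gabor systems in finite dimensional vector spaces,'' \emph{J. Fourier Anal. Appl.}, vol.~11, 2005.

\bibitem{malikiosis} R.-D. Malikiosis, ``A note on Gabor frames in finite dimensions,'' \emph{Appl. Comput. Harmon. Anal.}, vol.~38, 2015.

\bibitem{sontag} E. D. Sontag, ``For differential equations with $r$ parameters, $2r+1$ experiments are enough for identification,'' \emph{J. Nonlinear Sci.}, vol.~12, 2002.

\bibitem{bcr} J. Bochnak, M. Coste, and M.-F. Roy, \emph{Real Algebraic Geometry}. Springer, 1998.

\bibitem{vdd} L. van den Dries, \emph{Tame Topology and O-minimal Structures}. Cambridge University Press, 1998.

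\bibitem{oxley} J. Oxley, \emph{Matroid Theory}, 2nd ed. Oxford University Press, 2011.

\end{thebibliography}

\end{document}
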